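\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Known Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\DeclareMathOperator{\SL}{SL}

\title{Plane Hamiltonian cycles and Catalan numbers\\ in generalized twisted drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Aichholzer, Garc\'ia, Tejel, Vogtenhuber and Weinberger conjectured that every generalized twisted drawing of the complete graph $K_n$ contains a plane Hamiltonian cycle, and proved this for odd $n$. We prove their conjecture for all $n\geq 3$. More generally, we show that in such a drawing the vertex degrees of any connected multigraph are realized by a plane connected multigraph. We also show that every generalized twisted drawing has the same number of plane subgraphs of each size as the drawing of $K_n$ on a convex polygon. In particular its maximal plane subgraphs all have $2n-3$ edges, and both they and its plane perfect matchings are counted by Catalan numbers.
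\end{abstract}

\section{Introduction and Statement of Results}
\label{sec:intro}

A {\em simple drawing} of the complete graph $K_n$ consists of a set $V$ of $n$ points in the plane together with a Jordan arc, called an {\em edge}, joining each pair of them. An edge contains no vertex in its interior, and two edges have at most one common point, which is either a common endpoint or a proper crossing. A subgraph is {\em plane} if no two of its edges cross. By a {\em multigraph} on $V$ we mean an assignment of a non-negative integer multiplicity to each edge. It is plane, or connected, if the edges of positive multiplicity form a plane, or connected, graph with vertex set $V$. We assume throughout that $n\geq 3$.

A simple drawing is {\em generalized twisted} if there is a point $O$, not on the drawing, such that every ray from $O$ meets every edge at most once, and some ray from $O$ crosses every edge. These drawings were introduced in \cite{AGTVW}. The basic example is the {\em twisted drawing} of Harborth and Mengersen \cite{HM}, in which the vertices are $1,\dots,n$ and two independent edges cross exactly when they are nested.

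In 1988 Rafla \cite{Rafla} conjectured that every simple drawing of $K_n$ contains a plane Hamiltonian cycle. The conjecture is known for several classes of drawings, among them the cylindrical and strongly c-monotone drawings \cite{AOV}, the convex drawings \cite{BFROS}, and the separable drawings \cite{AOVsep}. Two strengthenings have been proposed. Aichholzer, Orthaber and Vogtenhuber \cite{AOV} ask for a plane Hamiltonian path between any two given vertices. Bergold, Felsner, M.~Reddy and Scheucher \cite{BFRS} ask for a plane Hamiltonian subgraph with $2n-3$ edges.

Generalized twisted drawings arise naturally in the search for plane subgraphs of an arbitrary simple drawing. It is shown in \cite{AGTVW} that a drawing with a small maximal plane matching has a large subdrawing with the crossing pattern of a generalized twisted one. The same paper finds a plane Hamiltonian path in every generalized twisted drawing, and a plane Hamiltonian cycle when $n$ is odd. Its authors conjecture that the cycle exists for every $n$, and leave the even case open \cite[\S2]{AGTVW}. Our first main result, proved in $\S$\ref{sec:proof1}, settles this:

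\begin{theorem}
\label{thm:ham}
Let $D$ be a generalized twisted drawing of $K_n$ and let $G$ be any connected multigraph on its vertex set. Then $D$ contains a plane connected multigraph in which every vertex has the same degree as in $G$. In particular $D$ contains
\begin{enumerate}
\item[(i)] a plane Hamiltonian cycle;
\item[(ii)] a plane Hamiltonian path between any two given vertices;
\item[(iii)] a plane spanning tree with any prescribed positive vertex degrees whose sum is $2n-2$.
\end{enumerate}
\end{theorem}

For straight-line drawings, statement (iii) is a theorem of Tamura and Tamura \cite{TT}.

The path and the odd cycle of \cite{AGTVW} are given by formulas that depend only on the order of the vertices around $O$. Our argument instead takes the individual drawing apart. In Proposition~\ref{prop:split} we show that, as far as its crossings are concerned, every generalized twisted drawing is built from triangles by repeating a single gluing operation. The straight-line drawing $P_n$ on the vertices of a convex $n$-gon is built in the same way. This leads to our second main result, proved in $\S$\ref{sec:proof2}. We write $C_m=\frac{1}{m+1}\binom{2m}{m}$ for the $m$th Catalan number.

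\begin{theorem}
\label{thm:count}
Let $D$ be a generalized twisted drawing of $K_n$, and identify its vertices with those of $P_n$ in any way.
\begin{enumerate}
\item[(i)] For every choice of vertex degrees, $D$ and $P_n$ have the same number of plane multigraphs with those degrees. In particular, if $n$ is even then $D$ has exactly $C_{n/2}$ plane perfect matchings.
\item[(ii)] The number of plane sets of $k$ edges of $D$ is
\[
\sum_{j=0}^{n-3}\frac{1}{j+1}\binom{n-3}{j}\binom{n+j-1}{j}\binom{n}{k-j}.
\]
\item[(iii)] Every maximal plane subgraph of $D$ has $2n-3$ edges, and there are exactly $C_{n-2}$ of them.
\end{enumerate}
\end{theorem}

For the twisted drawing itself, Theorem~\ref{thm:count} is the classical fact that non-nesting and non-crossing graphs are equinumerous. The closest earlier result that we know for the whole class is due to Garc\'ia, Tejel, Vogtenhuber and Weinberger \cite{GTVW}, who proved that every generalized twisted drawing has exactly $2n-4$ empty triangles.

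Both theorems depend only on which pairs of edges cross, so they apply under a hypothesis that makes no mention of rays:

\begin{corollary}
Let $D$ be a simple drawing of $K_n$ in which some simple curve crosses every edge exactly once. Then Rafla's conjecture, and its strengthenings in \cite{AOV} and \cite{BFRS}, hold for $D$.
\end{corollary}

\begin{proof}
By \cite[\S5]{AGTVW}, such a drawing has the same crossing pairs as a generalized twisted drawing. Theorem~\ref{thm:ham} provides the cycle and the paths. By Theorem~\ref{thm:count}(iii), any maximal plane subgraph containing the cycle has $2n-3$ edges.
\end{proof}

We do not prove Rafla's conjecture for arbitrary simple drawings. In all of the drawings that we treat, every four vertices span a crossing, and this suggests a next case.

\begin{question}
Do Theorems~\ref{thm:ham} and \ref{thm:count} hold for every simple drawing of $K_n$ with $\binom n4$ crossing pairs?
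\end{question}

The paper is organized as follows. In $\S$\ref{sec:background} we collect the three known facts that we need and recall the uncrossing argument. The new work starts in $\S$\ref{sec:split}, where we define splittings of a drawing. In $\S$\ref{sec:signs} we encode the crossings of a generalized twisted drawing by signs, and in $\S$\ref{sec:height} we show that these signs come from a second linear order on the vertices. That order produces a splitting in $\S$\ref{sec:exist}. In $\S$\ref{sec:plane} we prove both theorems for every drawing that can be reduced to triangles by splittings.

\section{Background}
\label{sec:background}

\subsection{Small drawings, the associahedron and invariants of $\SL_2$}

The only general property of simple drawings that we quote is the following standard one (see for example \cite[\S2]{AGTVW}).

\begin{fact}
\label{fact:K4}
A simple drawing of $K_4$ has at most one pair of crossing edges.
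\end{fact}

The $n$ sides of the polygon cross no edge of $P_n$. The plane sets of diagonals are the simplices of the sphere dual to the boundary of the associahedron, and they were counted by Kirkman and Cayley.

\begin{fact}[\cite{Cayley}]
\label{fact:KC}
A convex $n$-gon has $\frac{1}{j+1}\binom{n-3}{j}\binom{n+j-1}{j}$ sets of $j$ pairwise non-crossing diagonals. For $j=n-3$ this number is $C_{n-2}$.
\end{fact}

Let $S^k$ be the $k$th symmetric power of the standard representation of $\SL_2(\C)$. For $d=(d_v)\in\Z_{\geq0}^V$ set
\[
m(d)=\dim\Big(\bigotimes_{v\in V}S^{d_v}\Big)^{\SL_2(\C)}.
\]

\begin{fact}[{\cite[Lecture 11]{FH}}]
\label{fact:CG}
The representations $S^k$ are irreducible, self-dual and pairwise non-isomorphic, and every tensor product of them is a direct sum of them. The number $m(p,q,r)$ is $1$ if $p+q+r$ is even and none of $p,q,r$ exceeds the sum of the other two. Otherwise it is $0$.
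\end{fact}

In particular the multiplicity of $S^k$ in $\bigotimes_v S^{d_v}$ is $m(d,k)$. Hence, if a list of degrees is divided into two lists $d'$ and $d''$, Schur's lemma gives
\begin{equation}
\label{eq:fusion}
m(d',d'')=\sum_{k\geq0}m(d',k)\,m(d'',k).
\end{equation}

\subsection{Length functions}

A shortest tour through points in general position in the plane does not cross itself \cite{Flood}. The proof uses only one property of Euclidean length, which we isolate.

\begin{definition}
A {\em length function} for a simple drawing is a real function $\lambda$ on its edges such that, whenever $ab$ crosses $cd$,
\[
\lambda(ab)+\lambda(cd)>\max\{\lambda(ac)+\lambda(bd),\ \lambda(ad)+\lambda(bc)\}.
\]
\end{definition}

\begin{lemma}
\label{lem:uncross}
Suppose that a simple drawing of $K_n$ has a length function. Then for every connected multigraph on $V$ there is a plane connected multigraph with the same vertex degrees.
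\end{lemma}

\begin{proof}
Among the finitely many connected multigraphs with the given degrees, choose one, $G$, of least total length. Suppose that edges $ab$ and $cd$ of $G$ cross. Let $H$ be obtained by deleting one copy of each. Every component of $H$ contains one of $a,b,c,d$, so the components of $H$ define a partition $\pi$ of these four vertices.

The multigraphs $H+ac+bd$ and $H+ad+bc$ have the same degrees as $G$ and are shorter, so both are disconnected. Therefore $\pi$ refines both $\{a,c\}\,|\,\{b,d\}$ and $\{a,d\}\,|\,\{b,c\}$, and $H$ has four components. This is impossible, since adding two edges to $H$ makes it connected.
\end{proof}

\section{Splittings of generalized twisted drawings}
\label{sec:split}

\begin{definition}
\label{def:split}
A {\em splitting} of a simple drawing $D$ of $K_n$ is a partition $V=V_1\sqcup V_2$ with $|V_1|,|V_2|\geq2$, together with a linear order $\lhd$ on each part, such that:
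\begin{enumerate}
\item[(S1)] if $a\lhd a'$ in $V_1$ and $b\lhd b'$ in $V_2$, then $ab'$ crosses $a'b$;
\item[(S2)] if $x,y,z$ are distinct vertices of one part and $o$ is a vertex of the other, then whether $ox$ crosses $yz$ does not depend on $o$.
\end{enumerate}
Fix $a_0\in V_1$ and $b_0\in V_2$. The {\em factors} of the splitting are the subdrawings $D_1$ on $V_1\cup\{b_0\}$ and $D_2$ on $V_2\cup\{a_0\}$. We call $D$ {\em decomposable} if $n=3$, or if $D$ has a splitting whose factors are decomposable.
\end{definition}

Each factor has at least $3$ and at most $n-1$ vertices. By (S2), its crossing pattern does not depend on the choice of $a_0$ or $b_0$.

\begin{example}
\label{ex:convex}
For $n\geq4$, divide the vertices of $P_n$ into two sets of consecutive vertices, each of size at least two. Order one set clockwise and the other counterclockwise. This is a splitting, and its factors are again drawings on convex polygons. So $P_n$ is decomposable.
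\end{example}

The goal of this section is:

\begin{proposition}
\label{prop:split}
Every generalized twisted drawing is decomposable.
\end{proposition}

For the rest of the section $D$ is a generalized twisted drawing.

\subsection{The sign of an interval}
\label{sec:signs}

Take polar coordinates at $O$ in which the ray that crosses every edge has angle $0$. No vertex lies on this ray, and no two vertices have the same angle, since otherwise some ray would meet an edge twice. Name the vertices $1,\dots,n$ so that their angles satisfy $0<\theta_1<\dots<\theta_n<2\pi$. For $i<j$ the edge $ij$ is the graph of a continuous radius function over the closed arc
\[
A_{ij}=S^1-(\theta_i,\theta_j).
\]
Thus $ij$ passes the vertices $k<i$ and $k>j$, and no others. We say {\em above} for ``farther from $O$'' and {\em below} for ``nearer to $O$''. Suppose that two independent edges are both defined over an arc and do not meet over its ends. Since they cross at most once, they cross over that arc exactly when their orders at its two ends differ.

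Let $i<j<k$. The edges $ij$ and $jk$ are both defined over $A_{ik}$ and are disjoint there. Put $s(i,j,k)=+$ if $jk$ is above $ij$ on this arc, and $s(i,j,k)=-$ otherwise. Looking at the two ends of $A_{ik}$ we see that
\begin{equation}
\label{eq:sign}
s(i,j,k)=+\iff \mbox{$ij$ passes below $k$}\iff\mbox{$jk$ passes above $i$}.
\end{equation}
The edge $ik$ crosses neither $ij$ nor $jk$, so by (\ref{eq:sign}) it runs between them. Writing $h(e)$ for the radius of an edge $e$ at angle $0$, we get
\begin{equation}
\label{eq:ray}
s(i,j,k)=+\ \Longrightarrow\ h(ij)<h(ik)<h(jk),
\end{equation}
and both inequalities are reversed when $s(i,j,k)=-$.

\begin{lemma}
\label{lem:four}
The sign $s(i,j,k)$ does not depend on $j$; denote it by $\sigma(i,k)$. For $i<j<k<l$, the unique crossing pair on these four vertices is
\[
\begin{cases}
\mbox{$il$ and $jk$},&\mbox{if }\sigma(i,k)=\sigma(j,l),\\
\mbox{$ij$ and $kl$},&\mbox{if }\sigma(i,k)\neq\sigma(j,l).
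\end{cases}
\]
\end{lemma}

The fact that $ik$ never crosses $jl$ was already proved in \cite[\S2]{AGTVW}.

\begin{proof}
Let $i<j<k<l$. All six edges are defined over $A_{il}$. By (\ref{eq:sign}), $jl$ is above $ik$ at $\theta_l$ exactly when $s(i,k,l)=+$, and at $\theta_i$ exactly when $s(i,j,l)=+$. Likewise $kl$ is above $ij$ at $\theta_l$ exactly when $s(i,j,l)=+$, and at $\theta_i$ exactly when $s(i,k,l)=+$. If these two signs differed then both pairs would cross, contrary to Known Result~\ref{fact:K4}. This proves the first assertion.

The edge $jk$ is above $il$ at $\theta_i$ exactly when $\sigma(i,k)=+$, and is below $il$ at $\theta_l$ exactly when $\sigma(j,l)=+$. So these edges cross if the two signs agree. Finally, $ij$ and $kl$ are both defined over $[\theta_j,\theta_k]$. The edge $kl$ is above $ij$ at $\theta_j$ exactly when $\sigma(j,l)=+$, and at $\theta_k$ exactly when $\sigma(i,k)=+$. So these edges cross if the signs differ. Uniqueness is Known Result~\ref{fact:K4}.
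\end{proof}

We regard $\sigma(i,k)$ as the sign of the interval $[i,k]$. It is defined whenever $k-i\geq2$.

\begin{lemma}
\label{lem:union}
Suppose that $i<j\leq k<l$, and that $\sigma(i,k)$ and $\sigma(j,l)$ are defined and equal. Then $\sigma(i,l)$ has the same value.
\end{lemma}

\begin{proof}
We treat the case $\sigma(i,k)=\sigma(j,l)=+$; for the other case exchange ``above'' and ``below''. Suppose that $\sigma(i,l)=-$.

First let $j<k$. Applying (\ref{eq:ray}) to the triples $ijk$ and $jkl$ gives $h(ik)<h(jk)<h(jl)$. Applying it to the triples $ikl$ and $ijl$ gives $h(ik)>h(il)>h(jl)$. This is a contradiction, so the lemma holds when $j<k$.

Now let $j=k$, and choose $x,y$ with $i<x<k<y<l$. The case just proved, applied to $[i,y]$ and $[k,l]$, forces $\sigma(i,y)=-$. Applied to $[i,k]$ and $[x,l]$, it forces $\sigma(x,l)=-$. The edges $ix$ and $yl$ are both defined over $[\theta_x,\theta_y]$, and by (\ref{eq:sign}) the edge $yl$ is below $ix$ at both ends of this arc. However, $ix$ passes below $k$ because $\sigma(i,k)=+$, and $yl$ passes above $k$ because $\sigma(k,l)=+$. So $yl$ is above $ix$ at $\theta_k$, and the two edges cross twice, a contradiction.
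\end{proof}

\subsection{Blocks and the height order}
\label{sec:height}

\begin{lemma}
\label{lem:gap}
For any $p<q$ there are a sign $\varepsilon$ and an index $c$ with $p\leq c<q$ such that $\sigma(i,l)=\varepsilon$ whenever $p\leq i\leq c<l\leq q$ and $l-i\geq2$.
\end{lemma}

\begin{proof}
If $q=p+1$ take $c=p$ and either sign. Otherwise let $\varepsilon=\sigma(p,q)$. Let $c$ be the largest index in $[p+2,q]$ with $\sigma(p,c)=-\varepsilon$, or let $c=p$ if there is none. Then $c<q$, and the assertion holds for $i=p$ by the choice of $c$. If $p<i\leq c<l$ and $\sigma(i,l)=-\varepsilon$, then Lemma~\ref{lem:union} applied to $[p,c]$ and $[i,l]$ gives $\sigma(p,l)=-\varepsilon$. This contradicts the choice of $c$.
\end{proof}

We now define a binary tree of intervals, which we call {\em blocks}. The interval $[1,n]$ is a block. For each block $[p,q]$ with $p<q$, choose $c$ and $\varepsilon$ as in Lemma~\ref{lem:gap}, and declare its {\em left child} $[p,c]$ and its {\em right child} $[c+1,q]$ to be blocks. If $\varepsilon=+$ we call the left child {\em lower} and the right child {\em upper}. If $\varepsilon=-$ we use the opposite names.

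List the vertices by putting, in every block, the lower child before the upper child. We call the resulting linear order $\prec$ the {\em height order}. Each block is an interval both for $<$ and for $\prec$. Applying Lemma~\ref{lem:gap} to the smallest block containing $i$ and $l$, we find that
\begin{equation}
\label{eq:height}
\sigma(i,l)=+\iff i\prec l\qquad(l-i\geq2).
\end{equation}

\begin{lemma}
\label{lem:rule}
Let $B$ be a block.
\begin{enumerate}
\item[(i)] If $a<a'$ lie in the left child of $B$ and $b<b'$ lie in its right child, then $ab'$ crosses $a'b$.
\item[(ii)] Let $x<y<z$ lie in $B$ and let $o\notin B$. Let $t$ be whichever of $x$ and $z$ is farther from $o$ in the height order. Then $ot$ crosses the edge joining the other two of $x,y,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\sigma(a,b)=\sigma(a',b')$, so Lemma~\ref{lem:four} applies.

For (ii), note that $o$ comes before all of $B$ or after all of $B$ in each of the two orders. Suppose that $o<x$. By Lemma~\ref{lem:four} and (\ref{eq:height}), the edge $oz$ crosses $xy$ if the statements $o\prec y$ and $x\prec z$ are both true or both false. This happens exactly when $t=z$. In the remaining case $ox$ crosses $yz$. Now suppose that $o>z$. Then $ox$ crosses $yz$ if the statements $x\prec z$ and $y\prec o$ are both true or both false, which happens exactly when $t=x$. In the remaining case $oz$ crosses $xy$.
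\end{proof}

\subsection{The proof of Proposition~\ref{prop:split}}
\label{sec:exist}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
A subdrawing of $D$ induced by a set of vertices is again generalized twisted. By induction it therefore suffices to find one splitting of $D$ when $n\geq4$.

Call a block $B$ {\em large} if at most one vertex precedes $B$ in the height order and at most one follows it. Denote these vertices, when they exist, by $u$ and $w$ respectively. A large block has at least $n-2\geq2$ elements, so it has a lower child $L$ and an upper child $U$. Put
\[
V_1=L\cup\{u\},\qquad V_2=U\cup\{w\},
\]
omitting $u$ or $w$ if it does not exist. The block $[1,n]$ is large, so we may choose $B$ to be a minimal large block. If $|V_1|=1$, then $u$ does not exist and $L$ is a single vertex, so $U$ is a smaller large block. Hence $|V_1|\geq2$, and in the same way $|V_2|\geq2$.

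We first observe:
\begin{equation}
\label{eq:uw}
\mbox{if $u$ and $w$ both exist, then $uw$ crosses every edge with both ends in $B$.}
\end{equation}
Indeed, the parent of $B$ is an interval for $\prec$ that extends $B$ on one side only, so it is $B\cup\{w\}$ or $B\cup\{u\}$. Suppose that it is $B\cup\{w\}$, and let $x,y\in B$. Among $x,y,w$, the vertex $w$ is first or last for $<$, and it is the farthest from $u$ for $\prec$. So $uw$ crosses $xy$ by Lemma~\ref{lem:rule}(ii). In the other case exchange the roles of $u$ and $w$.

The statement of Lemma~\ref{lem:rule} is unchanged if the order $<$ is reversed, and we use nothing else about $<$ from now on. So we may assume that $L$ is the left child of $B$. Let $\lhd$ agree with $<$ on $L$ and on $U$, with $u$ first in $V_1$ and $w$ last in $V_2$.

To check (S1), let $a\lhd a'$ in $V_1$ and $b\lhd b'$ in $V_2$. Then $a'\in L$ and $b\in U$, and there are four cases.
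\begin{enumerate}
\item If $a\in L$ and $b'\in U$, use Lemma~\ref{lem:rule}(i).
\item If $a=u$ and $b'\in U$, then $a'<b<b'$ lie in $B$ and $u\prec a'\prec b'$. So $ub'$ crosses $a'b$ by Lemma~\ref{lem:rule}(ii).
\item If $a\in L$ and $b'=w$, then $a<a'<b$ lie in $B$ and $a\prec b\prec w$. So $aw$ crosses $a'b$ by Lemma~\ref{lem:rule}(ii).
\item If $a=u$ and $b'=w$, use (\ref{eq:uw}).
\end{enumerate}

To check (S2), take three vertices of $V_1$ and a vertex $o\in V_2$. If all three lie in $L$, apply Lemma~\ref{lem:rule}(ii) to the block $L$. Every $o\in V_2$ follows $L$ in the height order, so the crossing pair does not depend on $o$. Otherwise the three vertices are $u$ and two vertices $x,y$ of $L$, and we claim that $ou$ crosses $xy$ for every $o\in V_2$. For $o=w$ this is (\ref{eq:uw}). For $o\in U$, the vertices $x,y,o$ lie in $B$ and $o$ is the last of them in both orders, so the claim follows from Lemma~\ref{lem:rule}(ii) with $u$ as the outside vertex. The same argument, with both orders reversed, handles three vertices of $V_2$.
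\end{proof}

\section{Plane subgraphs of decomposable drawings}
\label{sec:plane}

In this section we prove Theorems~\ref{thm:ham} and \ref{thm:count} for all decomposable drawings. Given a splitting, we use the notation of Definition~\ref{def:split}. An edge is a {\em rung} if it joins $V_1$ to $V_2$, and is {\em inner} otherwise. Conditions (S1) and (S2), together with Known Result~\ref{fact:K4}, have the following consequences.
\begin{enumerate}
\item[(a)] An inner edge of $V_1$ never crosses an inner edge of $V_2$.
\item[(b)] Two rungs cross exactly when they are incomparable in the product order on $V_1\times V_2$.
\item[(c)] An inner edge of $V_1$ crosses the rung $ab$ exactly when it crosses $ab_0$. An inner edge of $V_2$ crosses $ab$ exactly when it crosses $a_0b$.
\end{enumerate}

\subsection{The proof of Theorem~\ref{thm:ham}}
\label{sec:proof1}

\begin{proposition}
\label{prop:length}
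Every decomposable drawing has a length function.
\end{proposition}

\begin{proof}
When $n=3$ there are no crossings and any function will do. Otherwise take a splitting whose factors have length functions $\lambda_1$ and $\lambda_2$. Let $\rho(x)$ be the position of the vertex $x$ in its part under $\lhd$. Define $\lambda$ to be $\lambda_i$ on the inner edges of $V_i$, and on rungs set
\[
\lambda(ab)=\lambda_1(ab_0)+\lambda_2(a_0b)+M-\delta\rho(a)\rho(b)\qquad(a\in V_1,\ b\in V_2).
\]
We claim that $\lambda$ is a length function when $\delta>0$ is small and $M$ is large. There are only finitely many inequalities, so we may consider one crossing pair at a time. If its four vertices lie in one part, the inequalities are inherited from $\lambda_1$ or $\lambda_2$.

Suppose that exactly three of the vertices lie in one part, say $V_1$. Then a rung $ab$ crosses an inner edge $xy$, and
\[
\begin{split}
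\lambda(ab)+\lambda(xy)-\lambda(xb)-\lambda(ay)
={}&\lambda_1(ab_0)+\lambda_1(xy)-\lambda_1(xb_0)-\lambda_1(ay)\\
&-\delta\big(\rho(a)-\rho(x)\big)\rho(b).
\end{split}
\]
By (c) the edge $ab_0$ crosses $xy$, so this is positive for small $\delta$. The same holds with $x$ and $y$ exchanged.

Finally, suppose that two vertices lie in each part. Then the crossing pair is $ab'$, $a'b$ with $a\lhd a'$ and $b\lhd b'$. We have
\[
\lambda(ab')+\lambda(a'b)-\lambda(ab)-\lambda(a'b')=\delta\big(\rho(a')-\rho(a)\big)\big(\rho(b')-\rho(b)\big)>0.
\]
The other difference, $\lambda(ab')+\lambda(a'b)-\lambda(aa')-\lambda(bb')$, is $2M$ plus a quantity independent of $M$. It is positive for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
The first assertion follows from Proposition~\ref{prop:split}, Proposition~\ref{prop:length} and Lemma~\ref{lem:uncross}. A connected multigraph on $n\geq3$ vertices with all degrees equal to $2$ is a Hamiltonian cycle, which gives (i). Any positive degrees with sum $2n-2$ are the degrees of some tree, and a connected multigraph with $n-1$ edges is a tree, which gives (iii). Statement (ii) is the case of (iii) in which the two given vertices have degree $1$ and all others have degree $2$.
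\end{proof}

\subsection{The proof of Theorem~\ref{thm:count}}
\label{sec:proof2}

Let $N_D(d)$ be the number of plane multigraphs in $D$ with degree vector $d\in\Z_{\geq0}^V$. For $P_n$ the next proposition goes back to Rumer, Teller and Weyl \cite{RTW}, and for the twisted drawing it is the count of standard monomials on the Grassmannian of $2$-planes \cite{Hodge}. The gluing along an edge of a tree that we use in the proof also underlies the toric degenerations of that Grassmannian studied by Speyer and Sturmfels \cite{SS}.

\begin{proposition}
\label{prop:hilbert}
If $D$ is decomposable then $N_D(d)=m(d)$ for all $d$.
\end{proposition}

\begin{proof}
A multigraph on three vertices with degrees $p,q,r$ must have multiplicities $(p+q-r)/2$, $(p+r-q)/2$ and $(q+r-p)/2$, and it is always plane. So the case $n=3$ is Known Result~\ref{fact:CG}.

Now take a splitting with decomposable factors, and let $d'$ and $d''$ be the restrictions of $d$ to $V_1$ and $V_2$. Given a multigraph $G$ with degree vector $d$ and with $k$ rungs, form a multigraph $G_1$ in $D_1$ by keeping the inner edges of $V_1$ and replacing each rung $ab$ by $ab_0$. Form $G_2$ in $D_2$ in the same way. These have degree vectors $(d',k)$ and $(d'',k)$. By (a), (b) and (c),
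\begin{equation}
\label{eq:plane}
\mbox{$G$ is plane}\iff\mbox{$G_1$ and $G_2$ are plane and the rungs of $G$ form a chain in $V_1\times V_2$.}
\end{equation}
Conversely, multigraphs $G_1$ and $G_2$ with these degree vectors determine the inner edges of $G$, and a multiset of $k$ rung ends in each part. There is exactly one way to join these ends so that the rungs form a chain, namely to sort both multisets and match them in order. Therefore
\[
N_D(d)=\sum_{k\geq0}N_{D_1}(d',k)\,N_{D_2}(d'',k),
\]
and the proposition follows by induction from (\ref{eq:fusion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $D$ be any decomposable drawing; by Proposition~\ref{prop:split} this includes the generalized twisted ones. By Example~\ref{ex:convex} and Proposition~\ref{prop:hilbert} we have $N_D=m=N_{P_n}$. For even $n$ the polygon has $C_{n/2}$ non-crossing perfect matchings, so (i) follows.

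Let $f_k$ be the number of plane sets of $k$ edges. For $t\geq1$, the number of plane multigraphs with $t$ edges, counted with multiplicity, is
\[
\sum_{k=1}^{t}f_k\binom{t-1}{k-1}.
\]
These numbers determine $f_1,f_2,\dots$ recursively, and by (i) they are the same for $D$ and $P_n$. A plane set of edges of $P_n$ consists of any set of sides together with a plane set of diagonals. Hence (ii) follows from Known Result~\ref{fact:KC}. In particular $f_{2n-3}=C_{n-2}$, and $f_k=0$ for $k>2n-3$.

For (iii) it remains to show that every plane set of edges $F$ lies in one of size $2n-3$. This is clear for $n=3$. Otherwise take a splitting with decomposable factors. Let $n_i$ be the number of vertices of $D_i$, so that $n_1+n_2=n+2$. Form $F_1$ and $F_2$ as in the proof of Proposition~\ref{prop:hilbert}, ignoring multiplicities. By induction $F_i$ lies in a plane set $F_i'$ of $2n_i-3$ edges of $D_i$.

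Let $X\subset V_1$ be the set of neighbors of $b_0$ in $F_1'$, and let $Y\subset V_2$ be the set of neighbors of $a_0$ in $F_2'$. We claim that $X$ is non-empty. If $|V_1|=2$ then $F_1'$ is a triangle and this is clear. If $|V_1|\geq3$, then Proposition~\ref{prop:hilbert} for $D_1$, with degree $0$ at $b_0$, shows that the subdrawing on $V_1$ has the same multigraph counts as $P_{n_1-1}$. By the preceding argument its plane sets have at most $2n_1-5$ edges, so $F_1'$ has an edge at $b_0$. In the same way $Y$ is non-empty.

The rungs of $F$ form a chain in $X\times Y$. Extend it to a maximal chain, which has $|X|+|Y|-1$ elements, and add the inner edges of $F_1'$ and $F_2'$. The resulting set contains $F$, and it is plane by (\ref{eq:plane}). Its size is
\[
\big(2n_1-3-|X|\big)+\big(2n_2-3-|Y|\big)+\big(|X|+|Y|-1\big)=2n-3.\qedhere
\]
\end{proof}

\end{document}
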